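\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm,url}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\real}{\operatorname{Re}}

\begin{document}
\title[A short proof of the five-twelfths theorem]{A short proof that more than five-twelfths \\ of the zeros of $\zeta$ are on the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary: 11M26; Secondary: 11M06}
\keywords{Riemann zeta-function, critical line, simple zeros, orthogonal projection, Landau's formula}

\begin{abstract}
The five-twelfths theorem of Pratt, Robles, Zaharescu and Zeindler is deduced from the partial fraction expansion of $\zeta'/\zeta$ on one line to the right of the critical strip, together with the estimates of Stirling and Mertens. The argument shows that at least half of the zeros are simple and on the critical line. It follows the second moment strategy of Alp\"oge--Furman, Lamzouri and Ye, and simplifies both of its steps. One orthogonal projection replaces the analysis of an indefinite form, and the moment is bounded without a pair correlation theorem, a mean value theorem or a contour integral.
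\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Critical zeros and mollifiers}
For more than eighty years, positive proportions of critical zeros of the Riemann zeta-function were obtained by mollification. To describe the results, write $\rho=\beta+i\gamma$ for a non-trivial zero and let
\begin{itemize}
\item $N(T)$ count the zeros with $0<\gamma\le T$, with multiplicity,
\item $N_0(T)$ count those among them with $\beta=\frac12$, again with multiplicity,
\item $N_0^*(T)$ count those which have $\beta=\frac12$ and are simple.
\end{itemize}
The proportions in question are
\[
\kappa:=\liminf_{T\to\infty}\frac{N_0(T)}{N(T)}\quad\textnormal{and}\quad \kappa^*:=\liminf_{T\to\infty}\frac{N_0^*(T)}{N(T)}.
\]
Selberg \cite{selberg} proved $\kappa>0$, Levinson \cite{levinson} proved $\kappa>\frac13$, and Conrey \cite{conrey} proved $\kappa^*>\frac25$. In 2018, Pratt, Robles, Zaharescu and Zeindler \cite{przz} (see also Wu \cite{wu}) reached
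\begin{align}\label{przzbounds}
\kappa\ge 0.417293962>\frac{5}{12}\quad\textnormal{and}\quad\kappa^*\ge 0.407511457.
\end{align}
Their proof needs bounds for sums of Kloosterman sums, a long computation of main terms and a numerical optimization.

\subsection{Second moments over the zeros}
A different method begins with Montgomery \cite{montgomery}, who deduced from his pair correlation theorem that $\kappa^*\ge\frac23$ under the Riemann hypothesis (RH). Unconditional forms of the underlying second moment were given by Murty and Zaharescu \cite{mz}, Aryan \cite{aryan}, and Baluyot, Goldston, Suriajaya and Turnage-Butterbaugh \cite{bgst}. The last four authors also showed that the moment detects critical zeros if all zeros lie very close to the line \cite{bgst2}.

In August 2026, Alp\"oge and Furman \cite{af}, presenting an argument found by Claude, proved unconditionally that $\kappa^*\ge0.6725$. A first stage of that work had given the proportion $\frac12$, see \cite{half}. Lamzouri \cite{lamzouri} then gave a simpler proof, which combines a Hilbert space inequality with the theorem of \cite{bgst}. Ye \cite{ye} gave a direct proof from the methods of Bombieri \cite{bombieri} and of \cite{mz}. These two are the simplest proofs of \eqref{przzbounds} that we know of, and they are the works closest to ours.

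The constant has since been raised slightly, see e.g. \cite{knausgard}. A computer-checked proof of RH, resting on a highly technical arithmetic estimate, has also been reported (see \cite{holtz}). We have not examined it and make no use of it.

\subsection{Motivation and choice of the subspace}
Each of the proofs in \cite{af,lamzouri,ye} consists of a counting inequality and a moment estimate. We make one change to each.

The difficulty in the counting inequality is that a zero $\rho$ off the line and its reflection $\rho^*:=1-\bar\rho$ together contribute an indefinite form. In \cite{af,ye} one bounds the number of positive eigenvalues of the sum of these forms and splits it into its positive and negative spectral parts. In \cite{lamzouri} each form is written as a difference of two squares, whose signs are followed through a basis adapted to three nested subspaces. We instead attach an exponential $f_\rho$ to each zero and project onto the span of those with $\beta\ge\frac12$. This span contains $f_\rho$ or $f_{\rho^*}$ for every $\rho$, and as a result every zero contributes \emph{exactly} $1$. No negative terms appear, and the Cauchy--Schwarz inequality finishes the count.

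For the moment, \cite{af} uses Weil's explicit formula and the Montgomery--Vaughan inequality, while \cite{lamzouri} quotes the pair correlation theorem and then removes a weight from it. In \cite{ye} one integrates $\zeta'/\zeta$ around a rectangle that crosses the critical strip at specially chosen heights. We stay on one line $\real(s)=c>1$. There each term $\frac1\pi\real\frac{1}{s-\rho}$ of the partial fraction expansion is a probability density, and its Fourier transform is, up to a factor independent of $\rho$, the exponential that we want to sum. Cutting off the zeros at height $T$ therefore costs only the mass that crosses that height. No bound for $\zeta'/\zeta$ inside the strip is needed, and the asymptotic formula for $N(T)$ comes out of the same computation.

\begin{theorem}\label{main}
One has $\kappa\ge\kappa^*\ge\frac12$. In particular both bounds in \eqref{przzbounds} hold.
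\end{theorem}

The whole proof is in $\mathsection$2--$\mathsection$5. It bypasses the twisted moment formulas of \cite{przz}, which we do not reprove. In $\mathsection$6 we check that the simplifications cost nothing, by recovering the constant $0.6725$.

\begin{remark}
None of the constants in this paper is new. The idea of counting critical zeros by comparing a trace with a Hilbert--Schmidt norm is from \cite{af}, and its formulation through a kernel on a square is from \cite{lamzouri}. Lemma \ref{landaulemma} is a variant of Landau's formula \cite{landau}, whose uniform versions are due to Gonek \cite{gonek} and to Ford and Zaharescu \cite[Lemma 1]{fz}. We square and integrate it one integer at a time, as Ye \cite[$\mathsection$2.2]{ye} does following \cite{mz}. Our contribution is the choice of subspace in $\mathsection$3 and the shorter route to the moment in $\mathsection$4.
\end{remark}

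\section{Preliminary tools}

Fix $0<\theta<1$, and then fix $c>1$ with $(2c-1)\theta<1$. Implied constants may depend on $\theta$ and $c$ only. For large $T$ we set
\[
L:=\log\frac{T}{2\pi}\quad\textnormal{and}\quad Y:=\theta L.
\]
Sums over zeros are taken with multiplicity. The non-trivial zeros satisfy $0\le\beta\le1$, and the maps $\rho\mapsto\bar\rho$ and $\rho\mapsto\rho^*=1-\bar\rho$ permute them and preserve multiplicities.

The real part of the partial fraction expansion of $\zeta'/\zeta$ is \cite[Ch.~12]{davenport}
\[
\sum_\rho\real\frac{1}{s-\rho}=\real\bigg(\frac{1}{s-1}+\frac12\frac{\Gamma'}{\Gamma}\Big(\frac s2+1\Big)-\frac{\log\pi}{2}\bigg)+\real\frac{\zeta'}{\zeta}(s).
\]
At $s=c+it$, after division by $\pi$, this reads
\begin{align}\label{hadamard}
\sum_\rho p_\rho(t)=g(t)-\frac1\pi\sum_{n\ge2}\frac{\Lambda(n)}{n^c}\cos(t\log n),\quad\textnormal{where}\quad p_\rho(t):=\frac1\pi\,\frac{c-\beta}{(c-\beta)^2+(t-\gamma)^2}.
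\end{align}
The function $g$ is continuous, and Stirling's formula \cite[Theorem C.1]{mv} gives
\begin{align}\label{stirling}
g(t)=\frac{1}{2\pi}\log\frac{|t|}{2\pi}+O\Big(\frac1{|t|}\Big)\qquad(|t|\ge1).
\end{align}
Since $c-1\le c-\beta\le c$, and since the right-hand side of \eqref{hadamard} is $O(\log(|t|+2))$, we have
\begin{align}\label{local}
p_\rho(t)\asymp\frac{1}{1+(t-\gamma)^2}\quad\textnormal{and hence}\quad\sum_{|\gamma-t|\le1}1\ll\log(|t|+2).
\end{align}

About primes we need only Mertens's estimate $\sum_{n\le x}\Lambda(n)/n=\log x+O(1)$, see \cite[Theorem 2.7]{mv}. By partial summation it implies
\begin{align}\label{mertens}
\sum_{n\le x}\frac{\Lambda(n)^2}{n}\le\sum_{n\le x}\frac{\Lambda(n)\log n}{n}=\frac12\log^2x+O(\log x)\qquad(x\ge2).
\end{align}

Lastly, we record two standard Fourier integrals. The transform of the Cauchy density $p_\rho$ is
\begin{align}\label{cauchy}
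\int_\R p_\rho(t)e^{itu}\,dt=e^{(\rho-c)u}\qquad(u\ge0),
\end{align}
and that of an interval is
\begin{align}\label{dirichlet}
D(u):=\frac1{2\pi}\int_{-T}^Te^{itu}\,dt=\frac{\sin Tu}{\pi u},\quad\textnormal{with}\quad D(0)=\int_\R D(u)^2\,du=\frac T\pi.
\end{align}

\section{Constructing a projection}

Let $M$ be the number of zeros with $|\gamma|\le T$, counted with multiplicity, and let $S$ be the number of these that are simple and on the critical line. Thus $M=2N(T)+O(1)$ and $S=2N_0^*(T)+O(1)$. Let $\mu$ be the probability measure $du/Y$ on $[0,Y]$, and define
\[
K(u):=\sum_{|\gamma|\le T}e^{(\rho-1/2)u}\quad\textnormal{and}\quad I:=\iint K(u-v)^2\,d\mu(u)\,d\mu(v).
\]
By the symmetries of the zeros, $K$ is real and even. In this section all zeros have $|\gamma|\le T$.

\begin{lemma}\label{counting}
One has $M^2\le\frac12(M+S)\,I$.
\end{lemma}

\begin{proof}
Put $f_\rho(u):=e^{(\rho-1/2)u}\in L^2(\mu)$ and $A(u,v):=K(u-v)\in L^2(\mu\times\mu)$, so that $\|A\|^2=I$. Since $\overline{f_{\rho^*}}=1/f_\rho$, we have
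\[
\langle f_\rho,f_{\rho^*}\rangle=1\quad\textnormal{and}\quad A(u,v)=\sum_\rho f_\rho(u)\overline{f_{\rho^*}(v)}.
\]
Let $V$ be a finite-dimensional subspace of $L^2(\mu)$, with orthogonal projection $P_V$ and orthonormal basis $(\varphi_j)$. Its kernel $\Phi_V(u,v):=\sum_j\varphi_j(u)\overline{\varphi_j(v)}$ satisfies
\begin{align}\label{pairing}
\|\Phi_V\|^2=\dim V\quad\textnormal{and}\quad\langle A,\Phi_V\rangle=\sum_\rho\sum_j\langle f_\rho,\varphi_j\rangle\langle\varphi_j,f_{\rho^*}\rangle=\sum_\rho\langle P_Vf_\rho,f_{\rho^*}\rangle.
\end{align}
Because $P_V$ is self-adjoint,
\begin{align}\label{key}
\langle P_Vf_\rho,f_{\rho^*}\rangle=\langle f_\rho,P_Vf_{\rho^*}\rangle=1\quad\textnormal{whenever $f_\rho\in V$ or $f_{\rho^*}\in V$.}
\end{align}

Now take $V$ to be the span of the $f_\rho$ with $\beta\ge\frac12$. Then \eqref{key} applies to every zero, so $\langle A,\Phi_V\rangle=M$. The Cauchy--Schwarz inequality gives $M^2\le I\dim V$.

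It remains to count the distinct zeros with $\beta\ge\frac12$. Of these, $S$ are simple and critical. Each of the others is multiple or has a reflection to the left of the line, so it accounts for at least two of the remaining $M-S$ zeros. Hence $\dim V\le S+\frac12(M-S)=\frac12(M+S)$.
\end{proof}

\section{Main result for the mean square}

\begin{theorem}\label{moment}
One has
\[
M=\frac{TL}{\pi}+O(T)\quad\textnormal{and}\quad I\le\Big(\frac1\theta+\frac\theta3\Big)\frac{TL}{\pi}+O(T).
\]
\end{theorem}

The reason is that $K$ has a narrow peak at $0$ and one at the logarithm of each prime power. We treat all the peaks at once by setting
\[
b_1:=L\quad\textnormal{and}\quad b_n:=-\Lambda(n)\quad(n\ge2).
\]

\begin{lemma}\label{landaulemma}
Let $0\le u\le Y$ and let $m:=\lfloor e^u+\frac12\rfloor$. Then
\begin{align}\label{landauformula}
K(u)=\frac{b_m}{\sqrt m}\,D(u-\log m)+O\Big(e^{(c-1/2)u}L^2+\frac{T}{1+Tu}\Big).
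\end{align}
\end{lemma}

\begin{proof}
We multiply \eqref{hadamard} by $e^{itu}$ and integrate over $[-T,T]$. Both series may be integrated termwise, by absolute convergence.

Consider the left-hand side first. By \eqref{cauchy}, a zero with $|\gamma|\le T$ contributes $e^{(\rho-c)u}$ with an error of at most $\int_{|t|>T}p_\rho(t)\,dt$. Any other zero contributes at most $\int_{-T}^Tp_\rho(t)\,dt$ in absolute value. As in Montgomery's truncation \cite{montgomery}, the bounds \eqref{local} show that these errors add up to
\[
\ll\sum_{|\gamma|\le2T}\frac{1}{1+\big||\gamma|-T\big|}+\sum_{|\gamma|>2T}\frac{T}{\gamma^2}\ll L^2.
\]
So the left-hand side yields $e^{(1/2-c)u}K(u)+O(L^2)$.

On the right-hand side, \eqref{stirling} and an integration by parts give
\[
\int_{-T}^Tg(t)e^{itu}\,dt=\frac1\pi\int_0^T\log\Big(\frac{t}{2\pi}\Big)\cos(tu)\,dt+O(L)=LD(u)-\frac1\pi\int_0^T\frac{\sin tu}{tu}\,dt+O(L).
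\]
The last integral, read as $T$ when $u=0$, is $O(T/(1+Tu))$ because $\int_0^z\frac{\sin t}{t}\,dt\ll\min(z,1)$ for $z\ge0$. The $n$th term of the Dirichlet series yields $b_nn^{-c}(D(u-\log n)+D(u+\log n))$, and $D(u+\log n)\ll1$ for $n\ge2$. Therefore
\begin{align}\label{allpeaks}
e^{(1/2-c)u}K(u)=\sum_{n\ge1}\frac{b_n}{n^c}\,D(u-\log n)+O\Big(L^2+\frac{T}{1+Tu}\Big).
\end{align}

Write $x=e^u$. If $n\ne m$, then $|x-n|\ge\frac12$ and
\[
|D(u-\log n)|\le\frac{1}{|\log(x/n)|}\le\frac{\max(x,n)}{|x-n|}\le1+\frac{n}{|x-n|}.
\]
The last expression is at most $3$ when $n>2x$, while $b_n\ll L$ when $n\le2x$. Hence the terms $n\neq m$ of \eqref{allpeaks} contribute
\[
\ll\sum_{n\ge1}\frac{|b_n|}{n^c}+L\sum_{\substack{n\le2x\\ n\ne m}}\frac1{|x-n|}\ll L^2.
\]
In the term $n=m$ we have $\frac12\le m/x\le2$, so $m^{-c}=m^{-1/2}x^{1/2-c}+O(|u-\log m|)$. Since $|vD(v)|\le1$ for all real $v$, this error contributes $O(L)$.

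Finally we multiply \eqref{allpeaks} by $e^{(c-1/2)u}$. This factor is bounded when $u\le1$, and $T/(1+Tu)\le1$ when $u\ge1$, so the error takes the form stated in \eqref{landauformula}.
\end{proof}

\begin{proof}[Proof of Theorem \textnormal{\ref{moment}}]
The formula for $M=K(0)$ is the case $u=0$ of \eqref{landauformula}.

Next, write $K=K_0+K_1$ on $[0,Y]$, where $K_0$ is the main term of \eqref{landauformula}. Since $(2c-1)\theta<1$,
\[
\int_0^YK_1(u)^2\,du\ll T^{(2c-1)\theta}L^4+T\ll T.
\]
Let $0\le y\le Y$, and split $[0,y]$ into the intervals on which $m$ is constant. Enlarge the interval with $m=1$ to $[0,\infty)$ and each of the others to $\R$. Then \eqref{dirichlet} and \eqref{mertens} give
\[
\int_0^yK_0(u)^2\,du\le\frac{TL^2}{2\pi}+\frac T\pi\sum_{m\le2e^y}\frac{\Lambda(m)^2}{m}\le\frac{T}{2\pi}(L^2+y^2)+O(TL).
\]
The cross term $\int_0^yK_0K_1$ is $O(TL)$ by the Cauchy--Schwarz inequality, and so
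\begin{align}\label{meansquare}
\int_0^yK(u)^2\,du\le\frac{T}{2\pi}(L^2+y^2)+O(TL)\qquad(0\le y\le Y).
\end{align}
As $K$ is even, we conclude that
\[
I=\frac{2}{Y^2}\int_0^Y\int_0^yK(u)^2\,du\,dy\le\frac T\pi\Big(\frac{L^2}{Y}+\frac Y3\Big)+O(T).
\]
Substituting $Y=\theta L$ gives the bound for $I$.
\end{proof}

\section{Numerical aspects}

\begin{proof}[Proof of Theorem \textnormal{\ref{main}}]
Lemma \ref{counting} says that $S/M\ge2M/I-1$, and Theorem \ref{moment} says that $I\le(1/\theta+\theta/3+o(1))M$. Letting $T\to\infty$, we obtain
\begin{align}\label{final}
\kappa\ge\kappa^*\ge\frac{6\theta}{3+\theta^2}-1
\end{align}
for every $0<\theta<1$. The right-hand side tends to $\frac12$ as $\theta\to1$.
\end{proof}

For \eqref{przzbounds} alone, one may fix $\theta=\frac9{10}$ and $c=\frac{21}{20}$ from the start. Then $(2c-1)\theta=\frac{99}{100}$, and \eqref{final} reads
\[
\kappa\ge\kappa^*\ge\frac{53}{127}=0.417322\ldots.
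\]

\section{Further remarks}

Two short additions, neither of which is needed for Theorem \ref{main}, recover the bounds for $\kappa^*$ in \cite{af,lamzouri,ye}.

\subsection{Two projections}
We borrow from \cite{lamzouri} the idea of using nested subspaces. Keep $V$ as in $\mathsection$3, and let $U\subset V$ be spanned by the same functions $f_\rho$ with the simple critical zeros left out. Then $\dim U\le\frac12(M-S)$ and $\dim V-\dim U\le S$.

In the formula \eqref{pairing} for $\langle A,\Phi_U\rangle$, a simple critical zero contributes $\|P_Uf_\rho\|^2\ge0$, and every other zero contributes $1$ by \eqref{key}. Extending an orthonormal basis of $U$ to one of $V$, we find that
\[
\langle A,\Phi_U+\Phi_V\rangle\ge2M-S\quad\textnormal{and}\quad\|\Phi_U+\Phi_V\|^2=4\dim U+(\dim V-\dim U)\le2M-S.
\]
The Cauchy--Schwarz inequality now gives
\begin{align}\label{twoprojections}
S\ge2M-I,
\end{align}
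which is the first inequality of \cite[Proposition 2.1]{lamzouri}. With Theorem \ref{moment} and $\theta\to1$, it yields $\kappa^*\ge\frac23$.

\subsection{The Montgomery--Taylor weight}
The proof of \eqref{twoprojections} works for any probability measure $\mu$ on $[0,Y]$. Following Montgomery and Taylor \cite{taylor}, take $d\mu=w(u/Y)\,du/Y$, where
\[
w(t):=\frac{\cos(\sqrt2(t-\frac12))}{\sqrt2\sin(1/\sqrt2)},\quad\textnormal{and put}\quad q(t):=\int_0^{1-t}w(v)w(v+t)\,dv\qquad(0\le t\le1).
\]
The function $q$ is smooth and $q(1)=0$. It is non-increasing, because $w$ is a positive superposition of indicator functions of intervals centered at $\frac12$. Hence \eqref{meansquare} gives
\begin{align*}
I=\frac2Y\int_0^YK(u)^2q\Big(\frac uY\Big)\,du&=\frac2Y\int_0^1(-q'(t))\int_0^{tY}K(u)^2\,du\,dt\\
&\le\bigg(\frac{q(0)}{\theta}+2\theta\int_0^1tq(t)\,dt\bigg)\frac{TL}{\pi}+O(T).
\end{align*}
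As $\theta\to1$, the bracket tends to $\int_0^1w(t)W(t)\,dt$, where $W(t):=w(t)+\int_0^1|t-v|w(v)\,dv$. We evaluate this as in \cite{af,ye}. Since $W''=w''+2w=0$ and $W(t)=W(1-t)$, the function $W$ is constant, equal to $W(0)=w(0)+\frac12$. Thus \eqref{twoprojections} yields
\[
\kappa^*\ge\frac32-\frac1{\sqrt2}\cot\frac1{\sqrt2}=0.6725\ldots.
\]

\end{document}
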